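\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\xal}{x_\alpha^{(p)}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dev}{dev}

\title{Graph powers, Poisson, Gauss and Deza}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

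\begin{abstract}
An independent set in the $k$-th $p$-power of $K_n$ is a code of length $k$ over $n$ symbols in which every Hamming distance is a multiple of $p$. Alon and Lubetzky proved that the largest such code has between $n^{\lfloor k/p\rfloor}$ and $(\mathrm{e}pn)^{k/p}$ words. For every $\epsilon>0$ we prove the upper bound $(C_\epsilon\max\{n,p^4\}^{1+\epsilon})^{k/p}$, uniformly in $n$, $p$ and $k$. Hence, for $n=p^\gamma$ with $\gamma\geq4$ fixed and $p\to\infty$, the optimal size is $p^{(\gamma+o(1))k/p}$ for large $k$, where the earlier bounds placed the exponent between $\gamma$ and $\gamma+1$. The number $4$ cannot be replaced by a number below $2$. The proof embeds the code in an integral lattice and studies it through Gaussian noise.
\end{abstract}

\section{Introduction}
The $k$-th $p$-power of a graph $G$, written $G^{k_{(p)}}$, has the vertex set $V(G)^k$, and two tuples are joined in it unless $p$ divides the number of positions at which their entries form an edge of $G$. Alon and Lubetzky \cite{AL} introduced these powers as a source of explicit Ramsey graphs, having treated the Xor power, $p=2$, in \cite{Xor}. They showed that the limit
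$$\xal(G)=\lim_{k\to\infty}\alpha(G^{k_{(p)}})^{1/k}=\sup_k\alpha(G^{k_{(p)}})^{1/k}$$
exists. For $G=K_n$ it is the growth rate of codes over $[n]$ with all distances divisible by $p$. Repeating each symbol $p$ times gives such a code, and the main theorem of \cite{AL}, proved by the polynomial method, is the upper bound in
\begin{equation}\label{eq-AL}
n\leq\xal(K_n)^p\leq p\Big(\frac p{p-1}\Big)^{p-1}(n-1)\leq\mathrm{e}pn~.
\end{equation}

For fixed $p$ the two sides differ by a constant factor. When $n$ is polynomial in $p$, which is the range used for the Ramsey graphs of \cite{AL}, the factor $p$ affects the leading term of $\log\xal(K_n)$. It is sometimes necessary: for a prime power $p$, the lines of an affine plane give $\xal(K_p)\geq p^{2/(p+1)}$, see \cite{AL}. On the other hand, Deza \cite{Deza} proved that an equidistant code of distance $p$ with more than $p^2+p+2$ words is a sunflower. This suggests that the advantage of such constructions over repetition disappears once $n$ is larger than a fixed power of $p$.

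The known results of this kind need further restrictions. The sunflower method of Deza, Erd\H{o}s and Frankl \cite{DEF} applies when $n$ is large in terms of the length $k$, whereas here $k$ tends to infinity first. Ward's theory of divisible codes \cite{Ward} assumes linearity, and the structure theorem of Gishboliner, Sudakov and Tomon \cite{GST} assumes divisibility of higher intersections. For pairwise conditions, polynomial bounds like \eqref{eq-AL} were given by Frankl and Odlyzko \cite{FO} for set systems, and by Regev and Stephens-Davidowitz \cite{RS} for integral lattices. We know of no earlier improvement of \eqref{eq-AL} when $n$ is a fixed power of $p$.

We prove (Theorem \ref{thm-main}) that for every $\epsilon>0$ and all $n,p\geq2$,
\begin{equation}\label{eq-main}
\xal(K_n)^p\leq C_\epsilon\max\{n,p^4\}^{1+\epsilon}~.
\end{equation}
For $n=\lceil p^\gamma\rceil$ this saves a power of $p$ over \eqref{eq-AL} whenever $\gamma>3$, and gives the correct exponent whenever $\gamma\geq4$. We believe that $p^4$ can be replaced by $p^2$, which would be optimal, but we do not prove this.

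Section \ref{sec-noise} shows that a discrete Gaussian on an integral lattice has exponentially small variance in every direction, regardless of the dimension.

In Section \ref{sec-orth} we take two independent random vectors of an integral lattice, and reveal information about them until their covariance matrices are almost orthogonal. All but an arbitrarily small part of this information comes from observations with Gaussian noise of constant variance. Decomposing a measure by Gaussian observations is Eldan's stochastic localization \cite{Eldan}, in the form given by El Alaoui and Montanari \cite{EM}. The conclusion is akin to the large monochromatic rectangles of Lovett \cite{Lovett} and of Balla, Hambardzumyan and Tomon \cite{BHT}.

Section \ref{sec-reg} starts from a code which violates \eqref{eq-main}. We find a distribution on it in which each letter is either rare or almost certain, and whose letter frequencies barely change when information of the above kind is revealed.

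Section \ref{sec-main} derives a contradiction, in the spirit of Deza's theorem. Two random words with the same rare letters have isolated agreements, and these keep their covariance matrices from being orthogonal.

\section{Gaussian noise on integral lattices}\label{sec-noise}
We first fix notation and collect some standard facts, and then prove the variance bound.

\subsection{Preliminaries}
Logarithms are natural, and $H$, $I$ and $D$ denote entropy, mutual information and relative entropy. The binary entropy function is $h$. For a matrix, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Frobenius and trace norms, and $\mathrm{Id}$ is the identity. The symbol $\xi$ stands for a standard Gaussian vector, independent of the variables introduced before it.

\begin{definition}
A \emph{Gaussian observation} of strength $\sigma$ of a random vector $X$ is $g_\sigma=\sqrt\sigma X+\xi$.
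\end{definition}

We use the following facts, in which $X$ and $\nu$ are finitely supported.
\begin{enumerate}
\item[(F1)] (Gibbs) $\log\E_\nu\mathrm{e}^f=\max_{\nu'}\big(\E_{\nu'}f-D(\nu'\|\nu)\big)$.
\item[(F2)] (Csisz\'ar \cite{Cs}) If $\nu_0$ minimizes $D(\cdot\|\nu)$ over a closed convex set of distributions, then every $\nu'$ in the set satisfies $D(\nu'\|\nu)\geq D(\nu'\|\nu_0)+D(\nu_0\|\nu)$.
\item[(F3)] (Guo, Shamai and Verd\'u \cite{GSV}) $I(X;g_\sigma)=\frac12\int_0^\sigma\E\tr\Cov(X\mid g_s)\,ds\leq\frac\sigma2\tr\Cov X$.
\item[(F4)] (Talagrand \cite{Tal}) A random vector $\xi'$ whose law has relative entropy $D$ with respect to that of $\xi$ can be coupled with $\xi$ so that $\E|\xi'-\xi|^2\leq2D$.
\item[(F5)] (Sudakov's inequality and Gaussian concentration, see \cite{LT}) If the points of a finite set $\cN$ are at distance at least $a$ from each other, then $a\sqrt{\log|\cN|}=O(\E\max_{u\in\cN}\ip{\xi,u})$. If $f_u$, $u\in\cN$, are $b$-Lipschitz, then $\Var f_u(\xi)\leq b^2$ and $\E\max_uf_u(\xi)\leq\max_u\E f_u(\xi)+b\sqrt{2\log|\cN|}$.
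\end{enumerate}

All lattices $L\subset\R^d$ have full rank. The dual lattice is $L^*$, and $L$ is \emph{integral} if $L\subset L^*$. Let $Y_\lambda$ be the random point of $L$ with $\Pr(Y_\lambda=y)$ proportional to $\mathrm{e}^{-\lambda|y|^2}$. The next lemma lists familiar consequences of Poisson summation (cf.\ \cite{Ban}).

\begin{lemma}\label{lem-basic}
Let $L$ be a lattice, let $X\in L$ be finitely supported and independent of $Y_\lambda$, and let $u\in\R^d$. Then:
\begin{enumerate}
\item[(i)] $\E\mathrm{e}^{2\lambda\ip{Y_\lambda,u}}\leq\mathrm{e}^{\lambda|u|^2}$.
\item[(ii)] $I(X;X+Y_\lambda)\leq\lambda\E|X-u|^2$.
\item[(iii)] The covariance matrices of $Y_{1/2}$ on $L$ and of $Y_{1/2}$ on $2\pi L^*$ add up to $\mathrm{Id}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\theta(u)=\sum_{y\in L}\mathrm{e}^{-\lambda|y-u|^2}$ has positive Fourier coefficients, so $\theta(u)\leq\theta(0)$. This is (i). For $x\in L$, the relative entropy of $x+Y_\lambda$ with respect to the distribution $\mathrm{e}^{-\lambda|y-u|^2}/\theta(u)$ is $\lambda|x-u|^2+\log(\theta(u)/\theta(0))$, which gives (ii). For positive definite $A$ we have $\sum_{y\in L}\mathrm{e}^{-y^TAy/2}=c_L(\det A)^{-1/2}\sum_{w\in2\pi L^*}\mathrm{e}^{-w^TA^{-1}w/2}$, and the logarithmic derivative at $A=\mathrm{Id}$ gives (iii).
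\end{proof}

\subsection{A dimension-free variance bound}
\begin{lemma}\label{lem-var}
If $L$ is integral and $\lambda\geq10$, then $\E\ip{v,Y_\lambda}^2\leq20\mathrm{e}^{-\lambda/2}|v|^2$ for all $v\in\R^d$.
\end{lemma}
\begin{proof}
Put $t=\lambda/2$. We claim that every smooth function $f$ on the torus $\R^d/2\pi L^*$ satisfies
\begin{equation}\label{eq-fock}
|\E\nabla f(z+\sqrt t\xi)|^2\leq80\mathrm{e}^{-t}\,\E|f(z+\sqrt t\xi)|^2\quad\mbox{for all }z~.
\end{equation}
By translation and approximation, assume that $z=0$ and that $f(y)=\sum_{x\in L}c_x\mathrm{e}^{i\ip{x,y}}$ is a finite sum. Set $a_x=c_x\mathrm{e}^{-t|x|^2/2}$ and
$$\varphi(s)=\sum_{x,y}a_x\overline{a_y}\,\mathrm{e}^{s\ip{x,y}}=\sum_{j\geq0}\frac{s^j}{j!}\Big|\sum_xa_xx^{\otimes j}\Big|^2~.$$
Then \eqref{eq-fock} reads $\varphi'(0)\leq80\mathrm{e}^{-t}\varphi(t)$. The Taylor coefficients of $\varphi$ are nonnegative, so $|\varphi(s)|\leq\varphi(t)$ for complex $|s|\leq t$. By integrality, $\varphi(s)=\sum_{b\in\Z}\beta_b\mathrm{e}^{bs}$. Computing $\beta_b$ as a Fourier coefficient on the segment $\mathrm{Re}\,s=\pm(t-\pi)$, $|\mathrm{Im}\,s|\leq\pi$, we get $|\beta_b|\leq\mathrm{e}^{-|b|(t-\pi)}\varphi(t)$. As $t\geq5$, it follows that $\varphi'(0)=\sum_bb\beta_b\leq80\mathrm{e}^{-t}\varphi(t)$, proving the claim.

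Let $\varrho(y)=\sum_{x\in L}\mathrm{e}^{-\lambda|x|^2/2+i\ip{x,y}}$. By Poisson summation, $\varrho(y)$ is a positive multiple of $\sum_{w\in2\pi L^*}\mathrm{e}^{-|y-w|^2/2\lambda}$, and so $\varrho(y)^2$ is a positive multiple of
$$\sum_{w,w'\in2\pi L^*}\mathrm{e}^{-|w-w'|^2/4\lambda}\,\mathrm{e}^{-|y-(w+w')/2|^2/\lambda}~.$$
Thus the probability measure $\mu$ on the torus with density proportional to $\varrho^2$ is a mixture of laws of $z+\sqrt t\xi$. Take $|v|=1$ and $f=\partial_v\log\varrho$. Parseval's identity gives $\E_\mu f^2=\E\ip{v,Y_\lambda}^2$, and integration by parts gives $\E_\mu\partial_vf=-2\E_\mu f^2$. Averaging \eqref{eq-fock} over the mixture, we obtain $4(\E_\mu f^2)^2\leq80\mathrm{e}^{-t}\E_\mu f^2$, as required.
\end{proof}

\begin{corollary}\label{cor-pair}
Let $F$ be a nonempty finite subset of an integral lattice, and let $\lambda\geq10$. Choose $(X,X')\in F^2$ with probability proportional to $\mathrm{e}^{-\lambda|x-x'|^2}$. Then $\E\ip{v,X-X'}^2\leq20\mathrm{e}^{-\lambda/2}|v|^2$ for all $v$.
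\end{corollary}
\begin{proof}
Let $S=X+X'+Y_\lambda$, with $Y_\lambda$ independent of the pair. The terms involving $\ip{x,x'}$ cancel in $|x-x'|^2+|s-x-x'|^2$, so $X$ and $X'$ are i.i.d.\ given $S$. Hence
$$\E\ip{v,X-X'}^2=\E\Var(\ip{v,X+X'}\mid S)=\E\Var(\ip{v,Y_\lambda}\mid S)\leq\E\ip{v,Y_\lambda}^2~.\qedhere$$
\end{proof}

\section{Making two random lattice vectors orthogonal}\label{sec-orth}
The goal of this section is the following proposition. It is essential that $\sigma$ depends on $\delta$ alone.

\begin{proposition}\label{prop-orth}
For every $\delta>0$ there is $\sigma>0$ with the following property. Let $X,X'$ be independent random points of an integral lattice with $|X|^2,|X'|^2\leq m$, and let $\zeta>0$. There is a random variable $\Omega$, which determines Gaussian observations $g$ of $X$ and $g'$ of $X'$ of strength $\sigma$, such that:
\begin{enumerate}
\item[(i)] $X$ and $X'$ are independent given $\Omega$.
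\item[(ii)] $I(X;\Omega\mid g)\leq\delta m$ and $I(X';\Omega\mid g')\leq\delta m$.
\item[(iii)] $\E\tr\big(\Cov(X\mid\Omega)\Cov(X'\mid\Omega)\big)\leq\zeta$.
\end{enumerate}
\end{proposition}

\subsection{Vectors with a stable covariance}
Put $\sigma_0=1000$. If $X$ has covariance $\Sigma$, let $\widehat\Sigma$ be the random matrix $\Cov(X\mid g_{\sigma_0})$. Note that $\E\widehat\Sigma\preceq\Sigma$ and $\E\widehat\Sigma\preceq\mathrm{Id}/\sigma_0$. We first show that if $\widehat\Sigma$ stays close to $\Sigma$, then additive noise of moderate covariance cannot hide $X$, whatever its distribution.

\begin{lemma}\label{lem-noise}
Let $X,Y$ be independent random vectors with covariances $\Sigma,P$, where $X$ is finitely supported, and put $r=\tr\Sigma$. If $\E\|\widehat\Sigma-\Sigma\|_1\leq10^{-4}r$ and $\tr(P\Sigma)\leq0.6r$, then $I(X;X+Y)\geq0.7r$.
\end{lemma}
\begin{proof}
Assume that $r>0$ and that $X,Y$ are centered. Let $W$ be spanned by the eigenvectors of $\Sigma$ with eigenvalues in $(0,2/\sigma_0]$. Since $\E\widehat\Sigma\preceq\mathrm{Id}/\sigma_0$, the other eigenvalues sum to at most $2\tr(\Sigma-\E\widehat\Sigma)\leq2\cdot10^{-4}r$.

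Take $N\to\infty$ independent copies of $(X,Y,g_{\sigma_0})$. Let $\bX,\bY\in W^N$ be the projections of the copies of $X,Y$, and let $\mathbf g$ be the list of observations. Write $S=\Cov\bX$ and $R=Nr$, so that $0.9998R\leq\tr S\leq R$. Splitting the conditional second moment into the covariance and the square of the mean gives
\begin{equation}\label{eq-M}
\E\big\|\E[\bX\bX^T\mid\mathbf g]-S\big\|_1\leq2\cdot10^{-4}R~.
\end{equation}
Put $c=0.01$. Let $\mathcal T$ be the event that no value occurs among the $N$ entries of $\bX$ more than $1+c$ times as often as expected, so $\Pr(\mathcal T)\to1$. Define $\psi(z)=\log\E[\mathrm{e}^{\ip{z,\bX}}\mathbf 1_{\mathcal T}]$. At any point, the Hessian $B$ of $\psi$ is the covariance of a distribution supported on $\mathcal T$. Therefore $B\succeq0$, and
\begin{equation}\label{eq-hess}
\tr(BA)\leq(1+c)\tr(SA)
\end{equation}
for every block diagonal $A\succeq0$ with $N$ equal blocks.

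We construct a test vector by a gradient flow. Fix $t_0$, independent of $N$, with $\mathrm{e}^{-2t_0S}\preceq\frac c4\mathrm{Id}$. For $y\in W^N$, solve
$$\dot z=(1+c)S\mathrm{e}^{tS}y-cSz-\nabla\psi(z)~,\qquad z(-t_0)=0~,$$
and set $T(y)=z(0)$. The derivative of $\psi(z)+\frac c2z^TSz$ along the flow is at most $\frac14|(1+c)S\mathrm{e}^{tS}y|^2$. Integrating, and using $\psi(0)\leq0$, we get
\begin{equation}\label{eq-psiT}
\psi(T(y))\leq\tfrac18(1+c)^2\,y^TSy~.
\end{equation}
The Jacobian $V=\partial z/\partial y$ satisfies $\dot V=(1+c)S\mathrm{e}^{tS}-(cS+B)V$. For a fixed vector $x$, completing the square gives $\frac d{dt}|Vx|^2\leq\frac{(1+c)^2}{2c}x^TS\mathrm{e}^{2tS}x$, so $\|V(0)\|^2\leq(1+c)^2/4c$. The matrix $Q=\mathrm{e}^{tS}-V$ satisfies $\dot Q=B(\mathrm{e}^{tS}-Q)-cSQ$. Completing the square again and applying \eqref{eq-hess},
$$\frac d{dt}\|QS^{1/2}\|_2^2\leq\frac12\tr(BS\mathrm{e}^{2tS})\leq\frac{1+c}2\tr(S^2\mathrm{e}^{2tS})~.$$
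Thus $\|Q(0)S^{1/2}\|_2^2\leq\frac{1+2c}4\tr S$. By Cauchy--Schwarz, we conclude that for all $y$,
\begin{equation}\label{eq-jac}
\|T'(y)\|\leq6\quad\mbox{and}\quad\tr(T'(y)S)\geq0.49R~.
\end{equation}

Let $y_\theta=4(\theta\bX+\bY+\xi/\sqrt{\sigma_0})$ and $Z=T(y_1)$. For each $\theta\in[0,1]$, a vector with the same joint law with $\bX$ as $y_\theta$ can be generated from $\mathbf g$ and independent noise. Since $y_0$ is independent of $\bX$, \eqref{eq-M} and \eqref{eq-jac} give
$$\E\ip{Z,\bX}=4\int_0^1\E\big[\bX^TT'(y_\theta)\bX\big]\,d\theta\geq4(0.49-0.0012)R\geq1.95R~.$$
Restricting this expectation to $\mathcal T$ changes it by $o(N)$, because $|\bX|^2=O(N)$ and $|Z|\leq6|y_1|+O(\sqrt N)$. Next, $\E y_1^TSy_1\leq16(0.6+3/\sigma_0)R$, so \eqref{eq-psiT} gives $\E\log(1+\mathrm{e}^{\psi(Z)})\leq1.24R+\log2$. Apply (F1) to the function $\ip{Z,\cdot}\mathbf 1_{\mathcal T}$ and the law of $\bX$ given $Z$. We obtain
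$$N\,I(X;X+Y)\geq I(\bX;Z)\geq1.95R-1.24R-o(N)~,$$
and the lemma follows.
\end{proof}

\subsection{Contracting a dual pair}
\begin{lemma}\label{lem-round}
Let $X\in L$ and $X'\in2\pi L^*$ be independent and finitely supported, with covariances $\Sigma,\Sigma'$, and put $\mathcal E=\tr\Sigma+\tr\Sigma'$. Observe both, independently, with strength $\sigma_0$. There is a matrix $\frac12\mathrm{Id}\preceq G\preceq2\,\mathrm{Id}$, depending on the observations, such that
$$\E\big[\tr(G\widehat\Sigma)+\tr(G^{-1}\widehat\Sigma')\big]\leq(1-10^{-12})\mathcal E~.$$
\end{lemma}
\begin{proof}
Assume that $\mathcal E>0$. Let $\Delta=\E\|\widehat\Sigma-\widehat\Sigma'\|_1$ and $\Delta_0=\mathcal E-\E\tr(\widehat\Sigma+\widehat\Sigma')$. We claim that $\Delta+\Delta_0\geq10^{-5}\mathcal E$.

Suppose not. By independence and Jensen's inequality, $\E\|\widehat\Sigma-\E\widehat\Sigma'\|_1$ and $\|\E\widehat\Sigma-\E\widehat\Sigma'\|_1$ are at most $\Delta$. Hence $\|\Sigma-\Sigma'\|_1\leq\Delta+\Delta_0$, and
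$$\E\|\widehat\Sigma-\Sigma\|_1\leq2\Delta+\Delta_0\leq10^{-4}\tr\Sigma~.$$
The same holds for $X'$. Let $P$ and $P'=\mathrm{Id}-P$ be the covariances in Lemma \ref{lem-basic}(iii). Then $\tr(P\Sigma)+\tr(P'\Sigma')\leq0.51\mathcal E$, so by symmetry we may assume that $\tr(P\Sigma)\leq0.6\tr\Sigma$. Lemma \ref{lem-noise} now gives $I(X;X+Y_{1/2})\geq0.7\tr\Sigma$. But Lemma \ref{lem-basic}(ii) bounds this information by $0.5\tr\Sigma$, which proves the claim.

Take $\theta=10^{-6}$ and $G=\mathrm{Id}-\theta J$, where $J$ is the matrix sign of $\widehat\Sigma-\widehat\Sigma'$. Since $G^{-1}\preceq(1+2\theta^2)\mathrm{Id}+\theta J$, the expectation in the lemma is at most $\mathcal E-\Delta_0-\theta\Delta+2\theta^2\mathcal E\leq(1-10^{-12})\mathcal E$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-orth}]
We proceed in rounds $i=0,1,\ldots$, maintaining matrices $A_i,A_i'$ with $A_i^TA_i'=2\pi\,\mathrm{Id}$, and starting from $A_0=A_0'=\sqrt{2\pi}\,\mathrm{Id}$. By integrality, $A_iX\in A_iL$ and $A_i'X'\in2\pi(A_iL)^*$. In round $i$, apply Lemma \ref{lem-round} to these two vectors, conditioned on the previous observations, and put $A_{i+1}=G^{1/2}A_i$ and $A'_{i+1}=G^{-1/2}A'_i$. The likelihood of the observations is always a function of $X$ times a function of $X'$, so conditional independence is preserved. If $\mathcal E_i$ is the value of $\mathcal E$ in round $i$, then $\E\mathcal E_i\leq4\pi m(1-10^{-12})^i$.

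Choose $\ell=\ell(\delta)$ so that $\frac{\sigma_0}2\sum_{i\geq\ell}4\pi(1-10^{-12})^i\leq\delta$. We have $\|A_i\|^2,\|A'_i\|^2\leq2^{i+1}\pi$. Thus round $i$ can be simulated from Gaussian observations of $X$ and $X'$ themselves, of strength $2^{i+1}\pi\sigma_0$, by applying a contraction and adding independent Gaussian noise. Do so for all $i<\ell$. A weighted sum $g$ of these $\ell$ observations of $X$ is a sufficient statistic for $X$, and is a Gaussian observation of strength $\sigma=\sum_{i<\ell}2^{i+1}\pi\sigma_0$. Define $g'$ in the same way.

Let $\Omega$ consist of all the observations of the first $j\geq\ell$ rounds, including those used in the simulation. Then (i) holds. Given $g$, only the observations of $X$ in rounds $i\geq\ell$ contribute to the chain rule for $I(X;\Omega\mid g)$. Further conditioning only decreases an expected covariance, so by (F3) round $i$ contributes at most $\frac{\sigma_0}2\E\mathcal E_i$. This gives (ii).

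Finally, let $\Sigma,\Sigma'$ be the covariances given $\Omega$. Their norms are at most $m$, so
$$\tr(\Sigma\Sigma')\leq m\|\Sigma^{1/2}\Sigma'^{1/2}\|_1\leq\frac m{4\pi}\big(\|A_j\Sigma^{1/2}\|_2^2+\|A'_j\Sigma'^{1/2}\|_2^2\big)~.$$
The expectation of the right side is at most $m\E\mathcal E_j$, and (iii) follows by taking $j$ large.
\end{proof}

\section{A regular distribution on a large code}\label{sec-reg}
Fix $0<\epsilon<1/100$. In this section we suppose that there is a sequence of pairs $(n,p)$ with
\begin{equation}\label{eq-false}
n\to\infty~,\qquad n\geq p^4~,\qquad\xal(K_n)^p\geq n^{1+10\epsilon}~.
\end{equation}
All asymptotic notation refers to this sequence, and $n$ is assumed to be large. Put
$$\Lambda=\log n~,\qquad\tau=(1+3\epsilon)\Lambda~.$$
For each pair choose $k=pm$, with $m\geq n^2$ an integer, and a code $\mathcal C\subset[n]^k$ with distances divisible by $p$ and $\log|\mathcal C|\geq(1+9\epsilon)\Lambda m$. By \eqref{eq-AL}, $\log|\mathcal C|\leq2\Lambda m$. Terms of order $\log k$ are $o(m)$.

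A \emph{letter} is a pair $a\in[k]\times[n]$, so each word contains $k$ letters. Identify a word with $p^{-1/2}$ times its indicator vector in $\R^{kn}$. Then $|x|^2=m$, the Hamming distance is $p|x-y|^2/2$, and $\ip{x,y}\in\{0,\ldots,m\}$ for $x,y\in\mathcal C$. Hence $\mathcal C$ and $\sqrt p\,\Z^{kn}$ generate an integral lattice $L$. The functional $w_a(x)=\sqrt p\,x_a$ has norm $\sqrt p$, is integer valued on $L$, and is the indicator of the letter $a$ on $\mathcal C$.

For a random word $X$ with law $\nu$, write $X_i\in[n]$ for its $i$-th symbol, $\nu_i$ for the law of $X_i$, and $\pi_a(\nu)=\E w_a(X)$.

\begin{proposition}\label{prop-reg}
There are $x_0\in\R^{kn}$, $r\in[\epsilon m,2m]$ and a distribution $\nu$ on $\mathcal C$, supported on the sphere $|x-x_0|^2=r$, with the following properties.
\begin{enumerate}
\item[(a)] Every letter satisfies $\min\{\pi_a(\nu),1-\pi_a(\nu)\}\leq p^{-1}n^{-\epsilon}$.
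\item[(b)] Every $\nu'$ satisfies $D(\nu'\|\nu)\geq\frac\epsilon2m\dev(\nu')^2$, where $\dev(\nu')=\frac1k\sum_a|\pi_a(\nu')-\pi_a(\nu)|$.
\item[(c)] $\E_{\nu'}|\Pi(X-x_0)|^2=o(m)$, uniformly over all $\nu'$ with $D(\nu'\|\nu)\leq\sqrt\Lambda\,m$ and all orthogonal projections $\Pi$ of rank at most $mn^{1+\epsilon}$.
\end{enumerate}
\end{proposition}
The proof occupies the next three subsections. The fourth gives the consequence of (b) and (c) that we need.

\subsection{An extremal subset}
For a nonempty $F\subset\mathcal C$, let $\Psi(F)$ be the maximum of $\sum_iH(X_i)$ over random words $X\in F$, and let
$$Z(F)=\sum_{x,y\in F}\mathrm{e}^{-\tau|x-y|^2/2}~,\qquad\Phi(F)=\log Z(F)-(1+2\epsilon)\log|F|-\frac\epsilon p\Psi(F)~.$$
Fix $F$ maximizing $\Phi$. Then
\begin{equation}\label{eq-Flarge}
\log|F|\geq\Phi(F)\geq\Phi(\mathcal C)\geq(1-2\epsilon)\log|\mathcal C|-\tau m-\epsilon\Lambda m\geq2\epsilon\Lambda m~.
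\end{equation}
Let $\mu$ be the distribution on $F^2$ proportional to the terms of $Z(F)$. Since $\Psi$ is monotone, maximality implies that $\mu(F'\times F')\leq(|F'|/|F|)^{1+2\epsilon}$ for all $F'\subset F$.

Let $q_a$ be the fraction of words of $F$ which contain $a$. The $\mu$-probability that exactly one word of the pair contains $a$ is at least
$$1-q_a^{1+2\epsilon}-(1-q_a)^{1+2\epsilon}\geq2\epsilon q_a(1-q_a)~.$$
By Corollary \ref{cor-pair}, it is at most $20p\mathrm{e}^{-\tau/4}\leq20n^{-3\epsilon/4}$. Thus $\min\{q_a,1-q_a\}\leq\rho$, where $\rho=n^{-\epsilon/2}$. Let $x_0$ be $p^{-1/2}$ times the indicator vector of $\{a:q_a\geq1-\rho\}$. Then
$$\E_\mu\ip{x,y}\leq\frac1p\sum_aq_a^{1+2\epsilon}\leq|x_0|^2+\rho^{2\epsilon}m~.$$

The nonnegative quantity $|x_0|^2-\ip{x,x_0}$ has average at most $\rho m$ on $F$, and takes at most $k+1$ values. So it is constant, and at most $2\rho m$, on a set $F_1\subset F$ with $|F_1|\geq|F|/(2k+2)$. Write $\bar x=x-x_0$. On $F_1$ the value $r=|\bar x|^2=m-|x_0|^2+o(m)$ is constant, and $r\leq2m$. From $\log Z(F)=H(\mu)+\tau(\E_\mu\ip{x,y}-m)$ we obtain
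\begin{equation}\label{eq-Z}
\log Z(F)\leq2\log|F|-\tau r+o(\Lambda m)~.
\end{equation}
No two vectors $\bar x,\bar y$ have entries of opposite signs in the same place. Therefore
\begin{equation}\label{eq-nonneg}
0\leq\ip{\bar x,\bar y}=r-|x-y|^2/2\in r+\Z\quad\mbox{for all }x,y\in F_1~.
\end{equation}
If $r<\epsilon m$, then $F_1$ has at most $s=\lfloor\epsilon m\rfloor$ nonzero distances. Delsarte's bound for such codes \cite{Del} would give $|F_1|\leq\sum_{i\leq s}\binom ki(n-1)^i\leq\exp((\frac54+o(1))\epsilon\Lambda m)$, contrary to \eqref{eq-Flarge}. Hence $r\geq\epsilon m$.

\subsection{An extremal distribution}
Let $Y=Y_\tau$ be the discrete Gaussian on $L$. For a distribution $\nu'$ on $F_1$, take $X\sim\nu'$ independent of $Y$, and define
$$\Theta(\nu')=H(X\mid X+Y)-\epsilon H(X)-\frac\epsilon p\sum_iH(X_i)~.$$
Let $\nu$ maximize $\Theta$. Comparison with the uniform distribution, using Lemma \ref{lem-basic}(ii) and \eqref{eq-Z}, gives
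\begin{equation}\label{eq-Tlow}
\Theta(\nu)\geq(1-\epsilon)\log|F_1|-\tau r-\frac\epsilon p\Psi(F)\geq\Phi(F)+\epsilon\log|F|-o(\Lambda m)~.
\end{equation}
We claim that, uniformly over all $\nu'$ on $F_1$,
\begin{equation}\label{eq-Tup}
\Theta(\nu')\leq\Phi(F)+\epsilon H(\nu')+o(\Lambda m)~.
\end{equation}

Call a word $y$ \emph{plausible} for $s\in L$ if the restriction of $s-y$ to the letters of $y$ has norm at most $\rho\sqrt m$. By Lemma \ref{lem-var} and Markov's inequality, $x$ fails to be plausible for $x+Y$ with probability at most $20p\mathrm{e}^{-\tau/2}/\rho^2=o(1)$. For any word $y$, let $u$ be its restriction to the letters outside $x$, so that $|u|^2=|x-y|^2/2$. If $y$ is plausible for $x+Y$, then $\ip{Y,u}\geq|u|^2-\rho m$. By Lemma \ref{lem-basic}(i), this has probability at most $\mathrm{e}^{-\tau|u|^2+2\tau\rho m}$.

Suppose that the law of $X$ is within a factor $\mathrm{e}$ of the uniform law on a set $F'$. Given $X+Y$, describe $X$ by its position in the list of plausible words of $F'$, or in full if it is not plausible. Jensen's inequality and the maximality of $F$ yield
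\begin{equation}\label{eq-list}
H(X\mid X+Y)\leq\log\frac{Z(F')}{|F'|}+o(\Lambda m)\leq\Phi(F)+2\epsilon\log|F'|+\frac\epsilon p\Psi(F')+o(\Lambda m)~.
\end{equation}
For a general $\nu'$, partition its support according to the integer parts of $-\log\nu'(x)$ and $-\sum_i\log\nu'_i(x_i)$, where $x_i$ is the $i$-th symbol of $x$. These are nonnegative integers of mean at most $k\Lambda$, so the class $F'$ containing $X$ has entropy $O(\log k)$. Moreover, $\E\log|F'|\leq H(X)+1$. Since entropy is at most cross entropy, also $\E\Psi(F')\leq\sum_iH(X_i)+1$. Averaging \eqref{eq-list} over the classes proves \eqref{eq-Tup}.

We can now prove (a). Let $X\sim\nu$, and compare $\Theta(\nu)$ with its average over the laws of $X$ given $w_a(X)$. Conditioning does not increase $\sum_iH(X_i)$, so
$$\epsilon\,h(\pi_a(\nu))\leq H(w_a(X)\mid X+Y)~.$$
Lemma \ref{lem-var} gives $\Pr(w_a(Y)\neq0)\leq20p\mathrm{e}^{-\tau/2}\leq20p^{-1}n^{-3\epsilon/2}$. By Fano's inequality, the right side is $O(\Lambda p^{-1}n^{-3\epsilon/2})$. Since $h(q)\geq\min\{q,1-q\}$, (a) follows.

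For (b), write $\Theta=(1-\epsilon)H(X)-I(X;X+Y)-\frac\epsilon p\sum_iH(X_i)$. The middle term is convex in the law of $X$. Replace it by a tangent at $\nu$, and expand the entropies around $\nu$. For $\nu'$ supported in the support of $\nu$, this gives
\begin{equation}\label{eq-tangent}
\Theta(\nu')\geq\Theta(\nu)-(1-\epsilon)D(\nu'\|\nu)+\frac\epsilon p\sum_iD(\nu'_i\|\nu_i)~,
\end{equation}
up to a term linear in $\nu'-\nu$. That term is zero, because $\nu$ is a maximizer and the relative entropies vanish to second order at $\nu$. As $\Theta(\nu')\leq\Theta(\nu)$, Pinsker's inequality and Cauchy--Schwarz give (b).

\subsection{Projections of low rank}
It remains to prove (c). If it fails, then for some constant $c>0$, along a subsequence, there are admissible $\nu'$ and $\Pi$ with $\E_{\nu'}|\Pi\bar X|^2\geq2cm$. By \eqref{eq-Tlow}, \eqref{eq-Tup} and \eqref{eq-tangent}, we have $H(\nu')\geq\log|F|-o(\Lambda m)$. The set $F'=\{x\in F_1:|\Pi\bar x|^2\geq cm\}$ has $\nu'(F')\geq c/2$, and
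$$H(\nu')\leq\log2+\log|F|-\nu'(F')\log(|F|/|F'|)~.$$
Hence $|F'|\geq|F|\mathrm{e}^{-o(\Lambda m)}$.

By \eqref{eq-nonneg}, $b(x,y)=\ip{\bar x,\bar y}+\lceil r\rceil-r$ is a positive semidefinite kernel on $F'$ with nonnegative integer values. By \eqref{eq-Z}, the average of $\mathrm{e}^{\tau b}$ over $F'\times F'$ is at most $\mathrm{e}^{o(\Lambda m)}$. Fix $0<\theta<1/2$ with $6\theta^\epsilon<c/2$, let $j=\lfloor\theta m\rfloor$, and consider the matrix $M=(b(x,y)^j)/|F'|$. By Schur's product theorem, $M\succeq(\ip{\Pi\bar x,\Pi\bar y}^j)/|F'|$. The latter matrix has trace at least $(cm)^j$ and rank at most
$$R=\binom{\lfloor mn^{1+\epsilon}\rfloor+j}j\leq\mathrm{e}^{(1+\epsilon)\Lambda j+O(m)}~.$$
So the $R$ largest singular values of $M$ sum to at least $(cm)^j$.

Now expand $b^j=\sum_iS(j,i)\,b(b-1)\cdots(b-i+1)$, where the Stirling numbers satisfy $0\leq S(j,i)\leq\binom jij^{j-i}$. Split $M=M_1+M_2$, with $M_1$ containing the terms $i\leq(1-\epsilon)j$. The entrywise powers of $b$ are positive semidefinite, so their trace norms equal their traces. Expanding each product into such powers gives
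$$\|M_1\|_1\leq\sum_{i\leq(1-\epsilon)j}S(j,i)(\lceil r\rceil+j)^i\leq(6\theta^\epsilon m)^j\leq(cm/2)^j~.$$
As $b$ is a nonnegative integer, the entries of $M_2$ lie between $0$ and $(3m)^j/|F'|$, and vanish unless $b>(1-\epsilon)j$. The fraction of such pairs is at most $\mathrm{e}^{-(1-\epsilon)\tau j+o(\Lambda m)}$. Thus the $R$ largest singular values of $M_2$ sum to at most
$$\sqrt R\,\|M_2\|_2\leq(3m)^j\mathrm{e}^{-\epsilon\Lambda j/4+o(\Lambda m)}\leq(cm/2)^j~.$$
The sum of the $R$ largest singular values is a norm, so $(cm)^j\leq2(cm/2)^j$. This contradiction completes the proof of Proposition \ref{prop-reg}. \qed

\subsection{Gaussian observations preserve the letter frequencies}
By (b), a small amount of information cannot change the letter frequencies. We show that this remains true after a Gaussian observation of any fixed strength. Below, $\nu_\Omega$ is the law of $X$ given $\Omega$.

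\begin{lemma}\label{lem-stable}
Fix $0<t<1$ and $\sigma>0$. Let $X\sim\nu$, and let $\Omega$ determine a Gaussian observation $g$ of $X$ of strength $\sigma$. If $I(X;\Omega\mid g)\leq\epsilon t^3m/20$, then $\E\dev(\nu_\Omega)\leq5t$ for large $n$.
\end{lemma}
\begin{proof}
Write $D(\nu')=D(\nu'\|\nu)$, $b(\nu')=\E_{\nu'}\bar X$ and $\psi(z)=\log\E_\nu\mathrm{e}^{\ip{z,\bar X}}$. By Jensen's inequality, $\E\psi(s\xi)\leq s^2r/2$ for all $s$. Put $\beta=n^{1+\epsilon/2}$. If $D(\nu')\leq\sqrt\Lambda\,m$ and $\nu'$ has covariance $\Sigma'$, then
\begin{equation}\label{eq-high}
|b(\nu')|^2=o(m)\quad\mbox{and}\quad\tr\big(\Sigma'(\mathrm{Id}+\beta\Sigma')^{-1}\big)=r-o(m)~.
\end{equation}
Indeed, apply (c) to the line through $b(\nu')$, and to the span of the eigenvectors of $\Sigma'$ with eigenvalues above $2n^{-1-\epsilon}$.

Let $K=(\sigma+1)/t$ and $a=\frac t4\sqrt{m/n}$, and let $\cN$ be a maximal $a$-separated subset of $\{b(\nu'):D(\nu')\leq Km\}$. Our first goal is to show that
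\begin{equation}\label{eq-width}
w:=\E\max_{u\in\cN}\ip{\xi,u}=o(m)\quad\mbox{and}\quad\log|\cN|=o(mn)~.
\end{equation}
By (F1), $\ip{\xi,u}\leq\psi(\xi)+Km$ on $\cN$. So $w=O(m)$, and (F5) gives $\log|\cN|=O(mn)$. To improve this we add a local gain around each point, as in the growth condition of Talagrand's majorizing measure theorem. For $u\in\cN$ let
$$\chi_u(z)=\max_{\nu'}\Big(\ip{z,b(\nu')-u}-\frac\beta2|b(\nu')-u|^2-D(\nu')\Big)~.$$
This is a convex function, bounded below by $-Km$. The maximizer $\nu'$ is the tilt of $\nu$ by $\mathrm{e}^{\ip{y,x}}$, where $y+\beta(\nabla\psi(y)-u)=z$. Implicit differentiation gives
$$\nabla\chi_u=b(\nu')-u~,\qquad\nabla^2\chi_u=\Sigma'(\mathrm{Id}+\beta\Sigma')^{-1}~.$$
From $\chi_u\geq-Km$ and $\ip{2z,b(\nu')}\leq\psi(2z)+D(\nu')$ we get
$$D(\nu')+\beta|\nabla\chi_u(z)|^2\leq2Km+\psi(2z)-2\ip{z,u}~.$$
Fix a constant $S$. For $z=s\xi$ with $0\leq s\leq S$, the right side has expectation $O(m)$. Thus \eqref{eq-high} applies to the maximizer with probability $1-o(1)$. Integrating the heat equation, we find that uniformly in $u$,
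$$\E\chi_u(S\xi)\geq S^2r/2-Km-o(m)~,\qquad\E|\nabla\chi_u(S\xi)|^2=O(m/\beta)~.$$
Let $U\in\cN$ maximize $\ip{\xi,U}$. The law of $\xi$ given $U$ has average relative entropy at most $\log|\cN|$. By (F4), convexity and Cauchy--Schwarz,
$$\E\chi_U(S\xi)\geq\min_u\E\chi_u(S\xi)-O\big(\sqrt{(m/\beta)\log|\cN|}\big)\geq S^2r/2-Km-o(m)~.$$
But $S\ip{\xi,U}+\chi_U(S\xi)\leq\psi(S\xi)$, so $Sw\leq Km+o(m)$. Since $S$ was arbitrary, $w=o(m)$, and (F5) completes the proof of \eqref{eq-width}.

Next, put $s=\sqrt\sigma$ and $\mathcal B=\{\nu':D(\nu')\leq Km,\ \dev(\nu')\geq t\}$. Suppose that $\mathcal B$ is nonempty, and define
$$W(z)=\max_{\nu'\in\mathcal B}\big(s\ip{z,b(\nu')}-D(\nu')\big)~.$$
The convex sets $\mathcal B_u=\{\nu':|b(\nu')-u|\leq a\}$, $u\in\cN$, cover $\mathcal B$. As a function of the mean, $\dev$ is $\sqrt{n/m}$-Lipschitz. So if $\mathcal B_u$ meets $\mathcal B$, then $\dev\geq t/2$ throughout $\mathcal B_u$, and $D\geq\epsilon t^2m/8$ there by (b). For such $u$, the $sa$-Lipschitz function
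$$f_u(z)=\max_{\nu'\in\mathcal B_u}\big(s\ip{z,b(\nu')-u}-D(\nu')\big)$$
satisfies $\E f_u(\xi)\leq\sigma r/2-\epsilon t^2m/8$, by (F2), (F1) and Jensen's inequality. Hence (F5) and \eqref{eq-width} give
\begin{equation}\label{eq-W}
\E W(\xi)\leq sw+\E\max_uf_u(\xi)\leq\sigma r/2-\epsilon t^2m/8+o(m)~.
\end{equation}

Finally, translate the observation so that $g=s\bar X+\xi$. Its density with respect to the standard Gaussian measure is $\mathrm{e}^{\psi(sg)-\sigma r/2}$. In particular, $\psi(sg)\geq\sigma r/2-\sqrt m$ with probability $1-o(1)$. Its relative entropy is $\sigma r/2-I(X;g)$. This is $o(m)$ by (F3) and \eqref{eq-high}, since the conditional laws appearing in (F3) have $\E D=O(m)$. The function $W$ is $O(\sqrt m)$-Lipschitz, so (F4), (F5) and \eqref{eq-W} imply that
$$\psi(sg)-W(g)\geq\epsilon t^2m/10\quad\mbox{with probability }1-o(1)~.$$
Whenever $\nu_\Omega\in\mathcal B$, we have
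$$D(\nu_\Omega\|\nu_g)=D(\nu_\Omega)-s\ip{g,b(\nu_\Omega)}+\psi(sg)\geq\psi(sg)-W(g)~.$$
The left side has expectation $I(X;\Omega\mid g)$, so $\Pr(\nu_\Omega\in\mathcal B)\leq t/2+o(1)$. This holds trivially if $\mathcal B$ is empty. Also $\E D(\nu_\Omega)=I(X;\Omega)\leq(\sigma+1)m$, so $\Pr(D(\nu_\Omega)>Km)\leq t$. Since $\dev\leq2$, we get $\E\dev(\nu_\Omega)\leq4t+o(1)$.
\end{proof}

\section{Bounds on $\xal$ of large complete graphs}\label{sec-main}
We are now ready to prove the main result.

\begin{theorem}\label{thm-main}
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that all integers $n,p\geq2$ and $k\geq1$ satisfy
$$\alpha(K_n^{k_{(p)}})\leq\xal(K_n)^k\leq\big(C_\epsilon\max\{n,p^4\}^{1+\epsilon}\big)^{k/p}~.$$
In particular, $\xal(K_n)=n^{(1+o(1))/p}$ as $n\to\infty$, uniformly over $2\leq p\leq n^{1/4}$.
\end{theorem}

Together with the repetition code, this settles the asymptotics for polynomial alphabets of degree at least four.

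\begin{corollary}
Fix $\gamma\geq4$ and let $n=\lceil p^\gamma\rceil$. As $p\to\infty$,
$$\xal(K_n)=1+(\gamma+o(1))\frac{\log p}p~.$$
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The function $\xal(K_n)$ is monotone in $n$, and only finitely many pairs satisfy $p^4\leq n\leq n_0$ for a given $n_0$. So it suffices to refute \eqref{eq-false} for every $0<\epsilon<1/100$. Assume \eqref{eq-false}, and let $X,X'$ be independent words with the law $\nu$ of Proposition \ref{prop-reg}.

Call a letter \emph{rare} if $\pi_a(\nu)\leq p^{-1}n^{-\epsilon}$. Let $v_a=w_a$ if $a$ is rare and $v_a=1-w_a$ otherwise, and write $\pi_a=\E v_a(X)$. Then $\pi_a\leq p^{-1}n^{-\epsilon}$ for all $a$, by (a), and $\sum_a\pi_a\leq2k$. By \eqref{eq-high}, $\sum_a\pi_a(1-\pi_a)=p\tr\Cov X\geq(\epsilon-o(1))k$. At most $k$ letters are not rare, so
\begin{equation}\label{eq-rare}
\sum_{a\text{ rare}}\pi_a\geq(\epsilon-o(1))k~.
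\end{equation}

Put $t=\epsilon/50$. Apply Proposition \ref{prop-orth} with $\delta=\epsilon t^3/40$ and with $\zeta$ to be chosen below, and call the resulting variable $\Omega_0$. To weaken pairwise correlations we use the pinning technique of Montanari \cite{Mon} and of Raghavendra and Tan \cite{RT}. Let $J=\lceil m/\Lambda^2\rceil$. Choose $j$ uniformly from $\{0,\ldots,J-1\}$, and reveal $X$ at $j$ independent uniformly random positions. Do the same for $X'$, with independent choices. Let $\Omega$ consist of $\Omega_0$ and these positions and symbols.

The words remain independent given $\Omega$. Pinning reveals at most $m/\Lambda$ information about each of them, so Lemma \ref{lem-stable} applies to both. Let $C,C'$ be the covariance matrices of $(v_a(X))_a$ and $(v_a(X'))_a$ given $\Omega$. The two pinnings are independent given $\Omega_0$, and each decreases the expected covariance, so $\E\tr(CC')\leq p^2\zeta$.

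Write $q_a=\E[v_a(X)\mid\Omega]$ and $q'_a=\E[v_a(X')\mid\Omega]$. Call a rare letter \emph{good} if $\pi_a>0$ and $q_a,q'_a\in[\pi_a/2,2\pi_a]$, and consider
$$T=\sum_{a\text{ good}}\frac1{\pi_a}\sum_bC_{ab}C'_{ab}~.$$
Since $|(CC')_{aa}|\leq k\sqrt{\tr(CC')}$, we can choose $\zeta$, depending on $\nu$, so that
\begin{equation}\label{eq-Tsmall}
\E|T|\leq1~.
\end{equation}
We now show that $\E T$ is at least a constant times $k$.

The term $b=a$ contributes at least $\pi_a/5$ to $T$. A rare letter which is not good has $\pi_a\leq2|q_a-\pi_a|+2|q'_a-\pi_a|$. By \eqref{eq-rare} and Lemma \ref{lem-stable},
$$\E\sum_{a\text{ good}}\pi_a\geq(\epsilon-o(1))k-20tk\geq\epsilon k/2~.$$
So the expected contribution of the diagonal terms is at least $\epsilon k/10$.

For the other terms, write $C_{ab}=q_aq_b\eta_{ab}$ and $C'_{ab}=q'_aq'_b\eta'_{ab}$, where $\eta_{ab},\eta'_{ab}\geq-1$. The function $\phi(\eta)=(1+\eta)\log(1+\eta)-\eta$ is at least $\frac13\min\{\eta^2,|\eta|\}$ on $[-1,\infty)$. If $\eta\eta'<0$ then one of the factors lies in $[-1,0)$, and therefore always
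$$\eta\eta'\geq-3\big(\phi(\eta)+\phi(\eta')\big)~.$$
Let $K_b=\sum_iI(X_i;v_b(X))$, computed under the law of $X$ given $\Omega$, and define $K'_b$ similarly. The mutual information of two variables is the expectation, under the product of their laws, of $\phi(\text{density ratio}-1)$. As $\phi\geq0$, it follows that $\sum_{a\text{ rare}}q_aq_b\phi(\eta_{ab})\leq K_b$. Since $q_a,q_a'\leq2\pi_a$ for good $a$, the terms with $b\neq a$ contribute at least
\begin{equation}\label{eq-off}
-6\sum_b\big(q'_bK_b+q_bK'_b\big)~.
\end{equation}

Let $u_b=\E[v_b(X)\mid\Omega_0]$ and $u'_b=\E[v_b(X')\mid\Omega_0]$. Pinning one more random position would lower the entropy of $v_b(X)$ by $K_b/k$ on average. Summing over $j<J$ gives $\E[K_b\mid\Omega_0]\leq kh(u_b)/J$. Given $\Omega_0$, the variable $q'_b$ is independent of $K_b$ and has mean $u'_b$. Moreover,
$$\E[u_bu'_b]=\E[v_b(X)v_b(X')]=\pi_b^2~,$$
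because $X$ and $X'$ are independent both unconditionally and given $\Omega_0$. Using $h(u)\leq u\log(\mathrm{e}/u)\leq3\Lambda u+n^{-3}$, we obtain
$$\E\sum_bq'_bK_b\leq p\Lambda^2\sum_b\big(3\Lambda\pi_b^2+n^{-3}\pi_b\big)=O(\Lambda^3n^{-\epsilon}k)=o(k)~.$$
The other half of \eqref{eq-off} is bounded in the same way. Altogether $\E T\geq\epsilon k/10-o(k)$, which contradicts \eqref{eq-Tsmall} and completes the proof.
\end{proof}

\begin{remark}
The theorem is false with $p^c$ in place of $p^4$ for any $c<2$, since $\xal(K_n)\geq p^{2/(p+1)}$ whenever $p$ is a prime power and $n\geq p$. We conjecture that it holds with $p^2$. The exponent $4$ comes from Lemma \ref{lem-var}, which gives variance $O(\mathrm{e}^{-\lambda/2})$, whereas the variance for $\Z^d$ is of order $\mathrm{e}^{-\lambda}$. We do not know whether $\mathrm{e}^{-(1-o(1))\lambda}$ is an upper bound for all integral lattices. For $n=p^\gamma$ with $1<\gamma<4$, the exponent of $\xal(K_n)^p$ remains open.
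\end{remark}

\begin{remark}
Because of the factor $n^\epsilon$, Theorem \ref{thm-main} does not improve \eqref{eq-AL} when $p=n^{o(1)}$. In particular, it has no bearing on the exact value of $\xal(K_n)$ for a fixed $p$.
\end{remark}

\end{document}
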